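\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem-mainIntro}{Theorem~\ref{thm:main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cVm}{\mathcal{V}^\mathrm{m}}
\newcommand{\cVi}{\mathcal{V}^\infty}
\newcommand{\Km}{K^\mathrm{m}}
\newcommand{\Pfin}{\mathcal{P}^\mathrm{fin}}
\newcommand{\vr}[2]{\mathrm{VR}(#1;#2)}
\newcommand{\vrleq}[2]{\mathrm{VR}_\leq(#1;#2)}
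\newcommand{\vrm}[2]{\mathrm{VR}^\mathrm{m}(#1;#2)}
\newcommand{\vrmleq}[2]{\mathrm{VR}^\mathrm{m}_\leq(#1;#2)}
\newcommand{\cpi}{\check{\pi}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Homotopy groups of thickenings beyond open covers]{Vietoris complexes compute the homotopy groups\\ of thickenings beyond open covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare Vietoris metric thickenings with Vietoris complexes for covers that need not be open.
For every cover $\cU$ of every metric space, the shape groups of the thickening $\cVm(\cU)$ are the inverse limits of the groups $\pi_k(\cV(\cW))$ over the open covers $\cW$ with $\cV(\cU)\subseteq\cV(\cW)$.
Under a local condition, which all open covers and many closed covers satisfy, these limits are the ordinary homotopy groups, even if measures of infinite support are allowed.
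In particular, if $X$ is a compact semialgebraic set or a closed real analytic Riemannian manifold, then the Vietoris--Rips thickening defined by ``diameter $\le r$'' satisfies $\pi_k(\vrmleq{X}{r})\cong\pi_k(\vr{X}{r+\varepsilon})$ for every $r\ge0$, every $k$, and all sufficiently small $\varepsilon>0$.
The same holds for \v{C}ech thickenings.
For a complete Riemannian manifold $M$ we obtain $\vrmleq{M}{r}\simeq\vr{M}{r}$ at almost every scale.
Examples show that the local condition cannot be omitted, that $\varepsilon$ must be allowed to depend on $k$, and that a closed thickening of a semialgebraic metric space need not have the homotopy type of a CW complex.
\end{abstract}

\maketitle

\section{Introduction}

When a metric space $X$ is thickened at a scale $r$, how much does the result depend on the way the thickening is built?
There are two choices to make.
One may form the Vietoris--Rips simplicial complex, or one may regard its points as probability measures on $X$ and use an optimal transport metric, which gives the metric thickening of Adamaszek, Adams, and Frick~\cite{AAF}.
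One may also admit the simplices of diameter $<r$, obtaining $\vr{X}{r}$ and $\vrm{X}{r}$, or those of diameter $\le r$, obtaining $\vrleq{X}{r}$ and $\vrmleq{X}{r}$.
These spaces, and their \v{C}ech analogues, are instances of the Vietoris complex $\cV(\cU)$ and the Vietoris thickening $\cVm(\cU)$ of a cover $\cU$ of $X$.
The strict inequality corresponds to an open cover.

For open covers a good deal is known.
Adams, Frick, and Virk~\cite[Theorem~1]{AFV} proved that $\cVm(\cU)$ and $\cV(\cU)$ have isomorphic homotopy groups when $\cU$ is open and uniformly bounded and $X$ is separable.
Gillespie~\cite{Gillespie} removed separability and showed that the natural bijection $\cV(\cU)\to\cVm(\cU)$ is a weak equivalence.
Adams, Karassev, and Virk~\cite{AKV} showed that it is a homotopy equivalence when $X$ is finite-dimensional and Polish.

Each of these statements fails without openness.
For the circle of circumference $2\pi$, the complex $\vrleq{S^1}{\frac{2\pi}{3}}$ is an uncountable wedge of $2$-spheres~\cite{AA}, while $\vrmleq{S^1}{\frac{2\pi}{3}}\simeq S^3$~\cite{AAF}.
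Yet closed thickenings at such critical scales are often the ones that can be computed, as for the higher spheres in~\cite{AAF}.
The interleavings of~\cite{AMMW} compare persistence diagrams, and so do not identify the homotopy groups at a given scale.
The circle suggests what to look for: as noted in~\cite{AFV}, the $3$-sphere is also the homotopy type of the complexes at scales slightly \emph{larger} than $\frac{2\pi}{3}$, and Moy~\cite{Moy} found the same pattern at all scales on the circle.

We prove that this pattern is general.
Call an open cover $\cW$ of $X$ an \emph{enlargement} of $\cU$ if $\cV(\cU)\subseteq\cV(\cW)$.
Write $\cpi_k$ for the $k$-th shape group, and $\cVi(\cU)$ for the version of the thickening that allows infinite supports.

\begin{theorem-mainIntro}
Let $\cU$ be any cover of a metric space $X$, let $k\ge0$, and let $\cW$ range over the enlargements of $\cU$.
\begin{enumerate}
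\item[(a)] We have $\cpi_k(\cVm(\cU))\cong\varprojlim_{\cW}\pi_k(\cV(\cW))$.
\item[(b)] If $\cU$ is admissible, then $\pi_k(\cVm(\cU))\cong\varprojlim_{\cW}\pi_k(\cV(\cW))$, and the inclusion $\cVm(\cU)\hookrightarrow Y$ is a weak equivalence whenever $\cVm(\cU)\subseteq Y\subseteq\cVi(\cU)$.
\end{enumerate}
\end{theorem-mainIntro}

Admissibility (Definition~\ref{def:admissible}) is a local condition on the space of $n$-tuples that span simplices, imposed for one $n$ at a time.
It holds for all open covers, and whenever these spaces of tuples are locally contractible.
If $\cU$ is open, then the limit is just $\pi_k(\cV(\cU))$.
So we recover the theorem of~\cite{AFV} without separability or boundedness, and we extend it to infinite supports, as asked in~\cite[Question~7.6]{AFV}.
For the cover by points, part~(a) is the classical description of shape groups by Vietoris complexes~\cite{Dowker,MS}.

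The main application is to closed thickenings.
Let $X$ be a compact metric space definable in an o-minimal structure, such as a round sphere, a closed real analytic Riemannian manifold, or a compact semialgebraic set.
Theorem~\ref{thm:definable} says that for \emph{every} $r\ge0$ and every $k$ there is an $\varepsilon>0$ with
\[
\pi_k(\vrmleq{X}{r})\cong\pi_k(\vr{X}{r'})\qquad\text{for }r<r'\le r+\varepsilon,
\]
and likewise for \v{C}ech thickenings.
For a complete Riemannian manifold $M$ that is only smooth, Theorem~\ref{thm:smooth} says that $\vr{M}{r}\to\vrmleq{M}{r}$ is a homotopy equivalence for almost every $r$.
One might hope to replace shape groups by homotopy groups for all covers, or to find one $\varepsilon$ that gives a homotopy equivalence for definable $X$.
We show that both hopes are false.

Spaces of tuples were recently used by M\'emoli and Wang~\cite{MW} to control the inclusions between \emph{open} Vietoris--Rips complexes.
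For analytic manifolds, their results already imply that $\pi_k(\vr{X}{r'})$ stabilizes as $r'$ decreases to $r$.
What we add is the identification with the closed thickening.
The difficulty is that a sphere in a thickening may contain measures with arbitrarily many atoms, while the local structure of the tuple spaces comes with no uniformity in the number of points.
Nor can one contract a small sphere along straight lines, as for open covers, since a simplex and a nearby simplex need not lie in a common one.

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:lifting} gives a local criterion for weak equivalence and checks it for open covers.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, using a space of labelled measures that is studied in Section~\ref{sec:labelled}.
Sections~\ref{sec:definable} and~\ref{sec:smooth} treat definable spaces and smooth manifolds.
The counterexamples are in Section~\ref{sec:examples}, and Section~\ref{sec:conclusion} lists remaining questions.

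\section{Preliminaries}
\label{sec:prelim}

Throughout, $X=(X,d)$ is a nonempty metric space and $B(x;r)$ is an open ball.

\subsection*{Optimal transport}

Let $\cP(X)$ be the space of Radon probability measures on $X$ with finite first moment, with the $1$-Wasserstein metric $d_W$.
Let $\Pfin(X)$ be the subspace of finitely supported measures.
Fix $o\in X$, write $\xi(u)=\int u\,d\xi$, and give the vector space $E(X)$ of finite signed Radon measures with finite first moment the norm
\[
\|\xi\|=\sup\{\xi(u)\mid u\text{ is $1$-Lipschitz and }|u(o)|\le1\}.
\]
Kantorovich--Rubinstein duality~\cite[\S11.8]{Dudley} says that $d_W(\mu,\nu)=\|\mu-\nu\|$; it applies because Radon measures have separable supports.
So $\cP(X)$ and $\Pfin(X)$ are convex subsets of a normed space.
Their balls are convex, and straight-line homotopies are continuous.

We need two more facts.
If $\phi$ is Lipschitz with bounded support, then $\xi\mapsto\phi\xi$ is continuous on $E(X)$, because the functions $u\phi$, for $u$ as above, are uniformly bounded and uniformly Lipschitz.
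If $S$ is dense in $\supp(\mu)$, then $\mu$ is a limit of probability measures on finite subsets of $S$.
To see this, take a dense sequence in $S$, move each point to the nearest of the first $n$ terms, and use dominated convergence.

\subsection*{Vietoris complexes and thickenings}

A \emph{cover} $\cU$ is any family of subsets with union $X$.
The simplices of the \emph{Vietoris complex} $\cV(\cU)$ are the nonempty finite sets contained in a member of $\cU$.
Every simplicial complex $K$ with vertex set $X$ arises in this way.
We identify $K$ with its realization as a CW complex.
Its \emph{metric thickening} is $\Km=\{\mu\in\Pfin(X)\mid\supp(\mu)\in K\}$, written $\cVm(\cU)$ when $K=\cV(\cU)$.
The natural bijection $\iota\colon K\to\Km$ is affine on each simplex, and hence continuous.

Let $\cVi(\cU)$ consist of those $\mu\in\cP(X)$ whose support has a dense subset $S$ such that every nonempty finite subset of $S$ is a simplex.
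This includes every $\mu\in\cP(X)$ that is concentrated on a member of $\cU$.
By the fact above, $\cVm(\cU)$ is dense in $\cVi(\cU)$.

We order the enlargements of $\cU$ by reverse inclusion of their Vietoris complexes.
They form a directed set, since the pairwise intersections of members of $\cW_1$ and $\cW_2$ form an open cover with Vietoris complex $\cV(\cW_1)\cap\cV(\cW_2)$.

\subsection*{Homotopy groups and shape groups}

Homotopy groups of complexes and thickenings are based at an arbitrary vertex $x_0$ and at $\delta_{x_0}$.
For $k=0$, an isomorphism means a bijection.
If $Y$ is a subset of a convex set $C$ in a normed space, then its \emph{shape groups} are
\[
\cpi_k(Y)=\varprojlim_G\pi_k(G),
\]
where $G$ ranges over the open neighborhoods of $Y$ in $C$.
These groups depend only on the pointed space $Y$~\cite{MS}, though we use nothing beyond this formula.
A space is \emph{locally contractible} if each neighborhood of each point contains a smaller neighborhood that is contractible within the larger one.

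\subsection*{Admissible covers}

Let $T\subseteq T'$ and $A$ be subsets of a space.
We say that $T$ is \emph{$q$-compressible into $A$ within $T'$} if every map $(D^q,S^{q-1})\to(T,T\cap A)$ is homotopic in $T'$, relative to $S^{q-1}$, to a map into $A$.
Here $S^{-1}=\emptyset$.
It is equivalent to ask only for a homotopy through maps of pairs into $(T',T'\cap A)$; see~\cite[\S4.1]{Hatcher}.
For a complex $K$ with vertex set $X$, let
\[
K[n]=\{(x_1,\ldots,x_n)\in X^n\mid\{x_1,\ldots,x_n\}\in K\},
\]
where repetitions are allowed.

\begin{definition}
\label{def:admissible}
A cover $\cU$ with $K=\cV(\cU)$ is \emph{admissible} if for all $n\ge1$, $q\ge0$, and $x\in K[n]$, every neighborhood $T'$ of $x$ in $X^n$ contains a neighborhood $T$ of $x$ that is $q$-compressible into $K[n]$ within $T'$.
\end{definition}

\begin{lemma}
\label{lem:admissible}
If $\cU$ is open, or if every $K[n]$ is locally contractible, then $\cU$ is admissible.
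\end{lemma}

\begin{proof}
In the first case $K[n]$ is open, and we take $T\subseteq K[n]$.
In the second case $X=K[1]$ is locally contractible, and so is $X^n$.
Choose neighborhoods $T\subseteq T_1\subseteq T'$ of $x$ such that $T_1$ is contractible in $T'$ and $T\cap K[n]$ is contractible in $T_1\cap K[n]$.
Given $f\colon(D^q,S^{q-1})\to(T,T\cap K[n])$, its restriction to $S^{q-1}$ extends to a map $f'\colon D^q\to T_1\cap K[n]$; for $q=0$ let $f'=x$.
Together $f$ and $f'$ form a sphere in $T_1$, and this sphere bounds in $T'$.
\end{proof}

\section{A local test for weak equivalence}
\label{sec:lifting}

The next definition and the two results after it are a form of Kozlowski's approximate lifting argument~\cite{Kozlowski}; see~\cite{KS} for the comparison with shape groups.
We include proofs of the versions that we need.
Let $Y$ be a nonempty subset of a convex set $C$ in a normed space.

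\begin{definition}
A continuous map $p\colon P\to Y$ is a \emph{local connection} if it has dense image, and if for all $y\in Y$, $\varepsilon>0$, and $k\ge0$ there is a $\delta>0$ such that every map $S^k\to p^{-1}B(y;\delta)$ extends to a map $D^{k+1}\to p^{-1}B(y;\varepsilon)$.
\end{definition}

A \emph{gauge} is a $1$-Lipschitz function $C\to[0,1]$ that is positive on $Y$.

\begin{lemma}[Lifting lemma]
\label{lem:lifting}
Let $p\colon P\to Y$ be a local connection.
For each gauge $\alpha$ and each $n\ge0$ there is a gauge $\beta\le\alpha$ with the following property.
Let $(D,A)$ be a compact polyhedral pair of dimension at most $n$, let $f\colon D\to C$ satisfy $d(f(z),Y)<\beta(f(z))$ for all $z$, and let $g\colon A\to P$ satisfy $\|pg-f\|<\beta\circ f$ on $A$.
Then $g$ extends to a map $D\to P$ with $\|pg-f\|<\alpha\circ f$.
\end{lemma}

\begin{proof}
We define gauges $\alpha=\alpha_n\ge\dots\ge\alpha_0=\beta$.
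Given $\alpha_q$ and $c\in C$, let $\theta(c)$ be the supremum of $0$ and of those $t\in(0,\alpha_q(c)]$ for which every map $S^{q-1}\to p^{-1}B(c;t)$ extends to a map $D^q\to p^{-1}B(c;\alpha_q(c)/2)$.
For $y\in Y$, put $\varepsilon=\alpha_q(y)/8$ and take $\delta\le\varepsilon$ from the definition of a local connection, with $k=q-1$.
If $\|c-y\|<\delta/2$, then $B(c;\delta/2)\subseteq B(y;\delta)$ and $B(y;\varepsilon)\subseteq B(c;\alpha_q(c)/2)$, so $\theta(c)\ge\delta/2$.
Hence
\[
\alpha_{q-1}(c)=\inf_{c'\in C}\bigl(\theta(c')/3+\|c-c'\|\bigr)
\]
is a gauge, and $\alpha_{q-1}\le\theta/3\le\alpha_q$.

Given $f$ and $g$, let $b=\min\beta\circ f>0$.
Triangulate $(D,A)$ so that $\diam f(\sigma)<b/4$ for every simplex $\sigma$.
We extend $g$ over the $q$-skeleton, by induction on $q$, so that $\|pg-f\|<\alpha_q\circ f$.
For $q=0$ this is possible since $p(P)$ is dense in $Y$.
Let $\sigma$ be a $q$-simplex not in $A$, with $q\ge1$, and pick $c\in f(\sigma)$.
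On $\partial\sigma$ we have
\[
\|pg-c\|<\alpha_{q-1}(c)+b/2<2\alpha_{q-1}(c)<\theta(c).
\]
So $g$ extends over $\sigma$ with $\|pg-c\|<\alpha_q(c)/2$.
For $z\in\sigma$ this gives
\[
\|pg(z)-f(z)\|<\alpha_q(f(z))/2+3b/8<\alpha_q(f(z)).\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:connection}
A local connection $p\colon P\to Y$ is a weak equivalence.
Moreover, $\pi_k(Y)\to\cpi_k(Y)$ is an isomorphism for every $k$ and every basepoint in $p(P)$.
\end{proposition}

\begin{proof}
Let $f\colon D^n\to Y$ and $g\colon S^{n-1}\to P$ satisfy $pg=f|_{S^{n-1}}$.
For the first claim it suffices to extend $g$ to a map $g_1$ on $D^n$ with $pg_1\simeq f$ relative to $S^{n-1}$.
For $i\ge0$, let $\beta_i$ be given by Lemma~\ref{lem:lifting} for the constant gauge $2^{-i}$ and dimension $n+1$.
For $i\ge1$, the lemma gives an extension $g_i$ of $g$ with $\|pg_i-f\|<\min(\beta_{i-1},\beta_i)\circ f$.
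Applied to $D^n\times[0,1]$ and its boundary, it then gives a homotopy $H_i$ from $g_i$ to $g_{i+1}$, relative to $S^{n-1}$, with $\|pH_i(z,t)-f(z)\|<2^{-i}$.
Run $pH_i$ during the interval $[1-2^{1-i},1-2^{-i}]$, and use $f$ at time $1$.
This is a continuous homotopy in $Y$ from $pg_1$ to $f$, as required.

For the second claim, let $G$ be an open neighborhood of $Y$ in $C$.
Take $\beta$ for the gauge $\alpha=\min(1,d(\cdot,C\setminus G))$ and dimension $k+1$, and put $G'=\{c\in C\mid d(c,Y)<\beta(c)\}$.
Then $G'$ is open and $Y\subseteq G'\subseteq G$.
Suppose that $\dim D\le k+1$, and that $f\colon D\to G'$ agrees with $pg$ on $A$.
Then $g$ extends over $D$, and the straight-line homotopy from $pg$ to $f$ lies in $G$.
Applied to based homotopies of $k$-spheres, this shows that $\pi_k(P)\to\pi_k(G')$ is injective.
Applied to based $k$-spheres, it shows that the image of $\pi_k(G')\to\pi_k(G)$ lies in the image of $\pi_k(P)$.
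So each coordinate of an element of $\varprojlim_G\pi_k(G)$ comes from $\pi_k(P)$.
For all small $G$ the preimage is unique, and therefore independent of $G$.
Thus $\pi_k(P)\to\cpi_k(Y)$ is bijective, and the first claim finishes the proof.
\end{proof}

To produce local connections we use a version of the pumping lemma of~\cite{AFV} that prescribes the masses of several clusters.
Let $\mu\in\cVi(\cU)$ and $\varepsilon>0$.
Choose
\[
\mu'=\sum_{j=1}^h a_j\delta_{s_j}\in\cVm(\cU)
\]
with $a_j>0$, with distinct $s_j\in\supp(\mu)$, and with $d_W(\mu,\mu')<\varepsilon/2$.
If $\mu$ has finite support, take $\mu'=\mu$.
Call $\eta>0$ \emph{small} if $\eta<\varepsilon/2$ and $3\eta<d(s_i,s_j)$ for all $i\ne j$.
For small $\eta$, call a probability measure $\nu$ \emph{$\eta$-clustered} if $\nu(B(s_j;\eta))=a_j$ for every $j$.
Such a measure is within $\eta$ of $\mu'$, and hence lies in $B(\mu;\varepsilon)$.

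\begin{lemma}[Pumping onto clusters]
\label{lem:pump}
Let $\eta$ be small, let $\phi_j=\max(0,\eta-d(\cdot,s_j))$, and let $\delta=\min(\varepsilon,\mu(\phi_1),\ldots,\mu(\phi_h))$.
Then $\delta>0$, and
\[
\Phi(\nu)=\sum_{j=1}^h\frac{a_j}{\nu(\phi_j)}\,\phi_j\nu
\]
is continuous on $B(\mu;\delta)\cap\Pfin(X)$.
The measure $\Phi(\nu)$ is $\eta$-clustered.
The segment from $\nu$ to $\Phi(\nu)$ lies in $B(\mu;\varepsilon)$ and consists of measures supported in $\supp(\nu)$.
\end{lemma}

\begin{proof}
We have $\mu(\phi_j)>0$ since $s_j\in\supp(\mu)$, and $\nu(\phi_j)\ge\mu(\phi_j)-d_W(\mu,\nu)>0$ since $\phi_j$ is $1$-Lipschitz.
Continuity follows from that of multiplication by $\phi_j$.
The $j$-th summand has mass $a_j$ and is supported in $B(s_j;\eta)\cap\supp(\nu)$.
Finally, $B(\mu;\varepsilon)$ is convex.
\end{proof}

The next lemma follows the proof of local contractibility in~\cite{AFV}.
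With Proposition~\ref{prop:connection}, it gives Gillespie's theorem~\cite{Gillespie} with no bound on the cover.

\begin{lemma}
\label{lem:open}
If $\cW$ is an open cover of $X$, then $\iota\colon\cV(\cW)\to\cVm(\cW)$ is a local connection.
\end{lemma}

\begin{proof}
Given $\mu\in\cVm(\cW)$ and $\varepsilon>0$, choose a small $\eta$ such that $\bigcup_jB(s_j;\eta)$ lies in a member of $\cW$.
Take $\delta$ from Lemma~\ref{lem:pump}.
Move each $\nu\in B(\mu;\delta)\cap\cVm(\cW)$ along segments, first to $\Phi(\nu)$ and then to $\mu$.
This contraction stays in $B(\mu;\varepsilon)\cap\cVm(\cW)$.
A map $S^k\to\iota^{-1}B(\mu;\delta)$ involves only a finite set $F$ of vertices, and its contraction takes place in the subcomplex spanned by $F\cup\supp(\mu)$.
Since $\iota$ embeds this finite subcomplex, the contraction is continuous in $\cV(\cW)$.
\end{proof}

\section{Vietoris complexes compute the homotopy groups of thickenings}
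\label{sec:main}

We can now prove the main theorem.
Its isomorphisms are induced by the maps $\cVm(\cU)\hookrightarrow\cVm(\cW)\leftarrow\cV(\cW)$.

\begin{theorem}
\label{thm:main}
Let $\cU$ be any cover of a metric space $X$, let $k\ge0$, and let $\cW$ range over the enlargements of $\cU$.
\begin{enumerate}
\item[(a)] We have $\cpi_k(\cVm(\cU))\cong\varprojlim_{\cW}\pi_k(\cV(\cW))$.
\item[(b)] If $\cU$ is admissible, then $\pi_k(\cVm(\cU))\cong\varprojlim_{\cW}\pi_k(\cV(\cW))$, and the inclusion $\cVm(\cU)\hookrightarrow Y$ is a weak equivalence whenever $\cVm(\cU)\subseteq Y\subseteq\cVi(\cU)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We compute shape groups in $C=\Pfin(X)$.
Let $G$ be an open neighborhood of $\cVm(\cU)$.
For each simplex $\sigma$ of $\cV(\cU)$, the probability measures on $\sigma$ form a compact set, so $G$ contains the $\eta_\sigma$-neighborhood of this set for some $\eta_\sigma>0$.
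Let $W_\sigma=\{x\in X\mid d(x,\sigma)<\eta_\sigma\}$.
Moving each atom to a nearest point of $\sigma$ shows that every finitely supported probability measure on $W_\sigma$ lies in $G$.
So $\cW=\{W_\sigma\}$ is an enlargement with $\cVm(\cW)\subseteq G$.

Therefore the family of open neighborhoods of $\cVm(\cU)$ is the directed union of the families of open neighborhoods of the spaces $\cVm(\cW)$.
This gives
\[
\cpi_k(\cVm(\cU))\cong\varprojlim_{\cW}\cpi_k(\cVm(\cW)).
\]
By Lemma~\ref{lem:open} and Proposition~\ref{prop:connection}, the maps $\pi_k(\cV(\cW))\to\pi_k(\cVm(\cW))\to\cpi_k(\cVm(\cW))$ are isomorphisms.
They commute with inclusions, and (a) follows.

Now let $\cU$ be admissible and let $K=\cV(\cU)$.
In Proposition~\ref{prop:labelled} below we give one map $p\colon J(K)\to\cVm(\cU)$ that is a local connection into every $Y$ with $\cVm(\cU)\subseteq Y\subseteq\cVi(\cU)$.
By Proposition~\ref{prop:connection} we get $\pi_k(\cVm(\cU))\cong\cpi_k(\cVm(\cU))$, and (a) gives the first claim of (b).
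Since $p$ is a weak equivalence both into $\cVm(\cU)$ and into $Y$, the inclusion $\cVm(\cU)\hookrightarrow Y$ is one as well.
\end{proof}

\section{Labelled measures give a local connection}
\label{sec:labelled}

Atoms of a measure can split and merge, which makes them hard to move.
We therefore attach labels to them, in a variant of Milnor's join and Segal's realization~\cite{Milnor,Segal}.

Let $K$ be a complex with vertex set $X$.
Let $J(K)$ be the set of sequences $\omega=(\omega_1,\omega_2,\ldots)$ such that each $\omega_i$ is either $0$ or of the form $t_i\delta_{x_i}$ with $t_i>0$, all but finitely many $\omega_i$ are $0$, and
\[
p(\omega):=\sum_i\omega_i\in\Km.
\]
The points $x_i$ need not be distinct.
The sequences that vanish after the $N$-th term form a subspace $J_N(K)$ of $E(X)^N$, closed in $J_{N+1}(K)$.
We give $J(K)$ the direct limit topology.
Then $p$ is continuous, and a map from a compact polyhedron to $J(K)$ is the same as a map to some $J_N(K)$.
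The position $x_i$ is continuous where $\omega_i\ne0$, since $\delta_{x_i}=\omega_i/\omega_i(X)$.
By \emph{reweighting} $\omega$ we mean replacing its positive weights $t_i$ by nonnegative weights of sum $1$, without changing the positions.
The segment from $\omega\in J(K)$ to any reweighting of $\omega$ lies in $J(K)$.

The point of the next lemma is that an $n$-dimensional disk needs only $n+1$ labels per cluster at a time.
Its one-cluster case plays the role of the realization theorems used in~\cite{MW}.

\begin{lemma}[Compression lemma]
\label{lem:compress}
Let $K\subseteq K'$ be complexes with vertex set $X$, let $n\ge0$, and let $a_1,\ldots,a_h>0$ have sum $1$.
For $1\le j\le h$, let $W_j^0\subseteq\dots\subseteq W_j^{n+1}\subseteq X$, where the sets $W_j^{n+1}$ are at positive distances from each other.
For $l=(l_1,\ldots,l_h)$ and $|l|=\sum_jl_j$, put
\[
T^q_l=K'[\,|l|\,]\cap\prod_j(W_j^q)^{l_j}
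\qquad\text{and}\qquad
Q^q=\{\omega\in J(K')\mid p(\omega)(W_j^q)=a_j\text{ for all }j\}.
\]
Suppose that $T^q_l$ is $q$-compressible into $K[\,|l|\,]$ within $T^{q+1}_l$ whenever $0\le q\le n$ and $1\le l_j\le n+1$ for all $j$.
Then $Q^0$ is $n$-compressible into $J(K)$ within $Q^{n+1}$.
\end{lemma}

\begin{proof}
Let $u_{ji}(\omega)=\omega_i(W_j^{n+1})$.
This is continuous on $Q^{n+1}$, since it is the integral of a Lipschitz function that equals $1$ on $W_j^{n+1}$ and $0$ on the other clusters.
Let $f\colon(D^n,S^{n-1})\to(Q^0,Q^0\cap J(K))$ be a map.

First we reduce the number of labels in use at each point.
Triangulate $D^n$ so finely that for each vertex $v$ there are labels $i_1(v),\ldots,i_h(v)$ with $u_{j,i_j(v)}\circ f>0$ on the closed star of $v$.
These $h$ labels are distinct.
For $z$ in this star, let $f_v(z)$ be the reweighting of $f(z)$ that gives weight $a_j$ to the label $i_j(v)$ for each $j$.
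If $b_v$ denotes the barycentric coordinate of $v$, then $f'=\sum_vb_vf_v$ is continuous, and $f'(z)$ is a reweighting of $f(z)$ lying in $Q^0$.
So the straight-line homotopy from $f$ to $f'$ is a homotopy of pairs.
Replacing $f$ by $f'$, we may assume that for each $z$ and $j$, at most $n+1$ of the numbers $u_{ji}(f(z))$ are nonzero.

Next let $I=(I_1,\ldots,I_h)$ be a list of disjoint sets of labels whose sizes $l_j$ satisfy $1\le l_j\le n+1$.
Define
\[
O_I^q=\{\omega\in Q^q\mid u_{ji}(\omega)>0\text{ for all $j$ and all }i\in I_j\}.
\]
The elements of $O_I^q$ in which each label in $I_j$ has weight $a_j/l_j$ form a copy of $T_l^q$, which meets $J(K)$ in $T_l^q\cap K[\,|l|\,]$.
These copies are nested as $q$ increases.
Reweighting along segments deforms $O_I^q$ into this copy and keeps $O_I^q\cap J(K)$ inside $J(K)$.
So by hypothesis, $O_I^q$ is $q$-compressible into $J(K)$ within $O_I^{q+1}$ for $0\le q\le n$.

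Finally, triangulate $D^n$ again, so finely that for every closed simplex $\sigma$ and every $j$ the set
\[
I_j(\sigma)=\{i\mid u_{ji}\circ f>0\text{ on all of }\sigma\}
\]
is nonempty.
For fixed $\sigma$ these sets are disjoint and have at most $n+1$ elements.
If $\sigma$ is a face of $\tau$, then $I_j(\sigma)\supseteq I_j(\tau)$, and so $O^q_{I(\sigma)}\subseteq O^q_{I(\tau)}$.
We construct maps $f=f_0,f_1,\ldots,f_{n+1}$, homotopic in $Q^{n+1}$ relative to $S^{n-1}$, such that $f_q(\sigma)\subseteq O^q_{I(\sigma)}$ for all $\sigma$ and $f_q$ sends the $(q-1)$-skeleton into $J(K)$.

Given $f_q$, keep it fixed on $S^{n-1}$ and on the $(q-1)$-skeleton.
On each remaining $q$-simplex $\sigma$, compress it into $J(K)$ within $O^{q+1}_{I(\sigma)}$, relative to $\partial\sigma$.
Extend this homotopy over the remaining simplices $\tau$, in order of dimension, by retracting $\tau\times[0,1]$ onto $(\tau\times\{0\})\cup(\partial\tau\times[0,1])$.
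By the inclusions above, the homotopy on $\tau$ stays in $O^{q+1}_{I(\tau)}$.
Its final map is $f_{q+1}$.
The map $f_{n+1}$ sends all of $D^n$ into $J(K)$.
\end{proof}

\begin{proposition}
\label{prop:labelled}
Let $\cU$ be admissible, let $K=\cV(\cU)$, and let $\cVm(\cU)\subseteq Y\subseteq\cVi(\cU)$.
Then $p\colon J(K)\to Y$ is a local connection, and hence a weak equivalence.
\end{proposition}

\begin{proof}
The image of $p$ is $\cVm(\cU)$, which is dense in $Y$.
Fix $\mu\in Y$, $\varepsilon>0$, and $k\ge0$.
Choose $a_j$ and $s_j$ as before Lemma~\ref{lem:pump}.
Let $n=k+1$, and let $K'$ be the complex of all nonempty finite subsets of $X$.
There are finitely many $l$ with $1\le l_j\le n+1$, and for each of them the tuple that repeats $s_j$ exactly $l_j$ times lies in $K[\,|l|\,]$.
Using admissibility at these tuples, we successively choose small radii $\eta_{n+1}\ge\eta_n\ge\dots\ge\eta_0$ such that the sets $W_j^q=B(s_j;\eta_q)$ satisfy the hypothesis of Lemma~\ref{lem:compress}.
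Take $\delta$ and $\phi_j$ from Lemma~\ref{lem:pump} with $\eta=\eta_0$.

Let $g\colon S^k\to p^{-1}B(\mu;\delta)$ be a map, say with image in $J_N(K)$.
Reweight $\omega=g(z)$ by multiplying every entry by the function $\sum_ja_j\phi_j/\nu(\phi_j)$, where $\nu=p(\omega)$.
This gives a map $g'\colon S^k\to Q^0\cap J_N(K)$ with $pg'=\Phi pg$.
By Lemma~\ref{lem:pump}, the straight-line homotopy from $g$ to $g'$ stays in $p^{-1}B(\mu;\varepsilon)$.

Let $e$ be the sequence with $e_{N+j}=a_j\delta_{s_j}$ for $1\le j\le h$ and with all other entries zero.
Since $e$ uses new labels, the formula $(1-t)g'+te$ extends $g'$ to a map $D^n\to Q^0\subseteq J(K')$.
By Lemma~\ref{lem:compress}, $g'$ therefore extends to a map $D^n\to Q^{n+1}\cap J(K)$.
The measures in $p(Q^{n+1})$ are $\eta_{n+1}$-clustered, so they lie in $B(\mu;\varepsilon)$.
Thus $g$ is nullhomotopic in $p^{-1}B(\mu;\varepsilon)$.
\end{proof}

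This completes the proof of Theorem~\ref{thm:main}.

\section{Closed thickenings of definable spaces, at every scale}
\label{sec:definable}

In this section $X$ is compact.
For a finite set $\sigma\subseteq X$, let $\rho(\sigma)$ denote either its diameter or its radius $\min_{c\in X}\max_{x\in\sigma}d(c,x)$.
Let $K_{<r}$ and $K_{\le r}$ be the complexes defined by $\rho<r$ and by $\rho\le r$.
These are the open and closed Vietoris--Rips complexes in the first case, and the open and closed \v{C}ech complexes in the second.
For $r>0$, the complex $K_{<r}$ is the Vietoris complex of an open cover.
The induced functions $\rho_n\colon X^n\to\R$ are continuous.

\begin{corollary}
\label{cor:compact}
For every compact metric space and every $r\ge0$, we have $\cpi_k(\Km_{\le r})\cong\varprojlim_{r'>r}\pi_k(K_{<r'})$.
\end{corollary}

\begin{proof}
If $\cW$ is open and $K_{\le r}\subseteq\cV(\cW)$, then $\cV(\cW)[k+2]$ is an open set containing $\{\rho_{k+2}\le r\}$.
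By compactness it contains $\{\rho_{k+2}<r'\}$ for some $r'>r$.
So the $(k+1)$-skeleta of the complexes $K_{<r'}$ are cofinal among those of the complexes $\cV(\cW)$.
Since $\pi_k$ depends only on the $(k+1)$-skeleton, Theorem~\ref{thm:main}(a) gives the claim.
\end{proof}

We call a compact metric space \emph{definable} if it is a compact subset of some $\R^N$ with a continuous metric, such that both the set and the metric are definable in one o-minimal expansion of the real field.
Compact semialgebraic sets with the Euclidean metric are examples.
So are closed connected real analytic Riemannian manifolds, since their distance functions are subanalytic~\cite{Tamm}.
We will use the triangulation theorem for functions~\cite[Theorem~4.5]{Coste}: a continuous definable function on a compact definable set is affine on each simplex of some finite triangulation of that set.

\begin{theorem}
\label{thm:definable}
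Let $X$ be a compact definable metric space.
For every $k\ge0$ there is a finite set $E_k\subseteq\R$ with the following properties.
\begin{enumerate}
\item[(a)] If $0\le r<r'$ and the open interval $(r,r')$ misses $E_k$, then the maps
\[
\vrmleq{X}{r}\hookrightarrow\vrm{X}{r'}\leftarrow\vr{X}{r'}
\]
induce isomorphisms on $\pi_k$.
\item[(b)] If $r>0$ and $r\notin E_k$, then $\vr{X}{r}\to\vrmleq{X}{r}$ induces an isomorphism on $\pi_k$.
Hence this map is a weak equivalence for all but countably many $r$.
\end{enumerate}
The same statements hold for \v{C}ech complexes and thickenings, and they remain true if the thickenings are allowed to contain measures of infinite support.
\end{theorem}

\begin{proof}
Each $\rho_n$ is definable, so we may triangulate $X^n$ with $\rho_n$ affine on simplices.
Then $K_{\le r}[n]=\{\rho_n\le r\}$ is a polyhedron, and so is locally contractible.
By Lemma~\ref{lem:admissible}, the complexes $K_{\le r}$ for $r\ge0$ and $K_{<r}$ for $r>0$ come from admissible covers.

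Let $E_k$ consist of the values of $\rho_n$ at the vertices of these triangulations, for $1\le n\le k+2$.
If $L$ is a ray $(-\infty,r)$ or $(-\infty,r]$, then $\rho_n^{-1}(L)$ deformation retracts onto the subcomplex spanned by the vertices with values in $L$.
Indeed, every point of $\rho_n^{-1}(L)$ has positive weight on such vertices, and scaling down the weights of the other vertices does not increase $\rho_n$.

Let $K\subseteq K'$ be the pair $K_{\le r}\subseteq K_{<r'}$ in case (a), or $K_{<r}\subseteq K_{\le r}$ in case (b).
For $n\le k+2$, the spaces $K[n]$ and $K'[n]$ deformation retract onto the same subcomplex.
So $K[n]\hookrightarrow K'[n]$ is a homotopy equivalence, and $K'[n]$ is $q$-compressible into $K[n]$ within itself for all $q$.
Apply Lemma~\ref{lem:compress} with $h=1$ and all $W_1^q=X$.
It shows that $J(K')$ is $n$-compressible into $J(K)$ within itself for $0\le n\le k+1$.
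Therefore $J(K)\to J(K')$ induces an isomorphism on $\pi_k$.
By Proposition~\ref{prop:labelled}, so does the inclusion of the thickenings, with or without infinite supports.
Lemma~\ref{lem:open} and Proposition~\ref{prop:connection} supply the comparison with the open complexes.
\end{proof}

\section{Closed thickenings of manifolds, at almost every scale}
\label{sec:smooth}

On a smooth manifold we can discard a null set of scales and obtain a homotopy equivalence.

\begin{theorem}
\label{thm:smooth}
If $M$ is a complete connected smooth Riemannian manifold, then the natural map $\vr{M}{r}\to\vrmleq{M}{r}$ is a homotopy equivalence for almost every $r>0$.
\end{theorem}

\begin{proof}
Let $r$ be as in Lemma~\ref{lem:flow} below, and write $Y=\vrmleq{M}{r}$.
Fix $\mu=\sum_ja_j\delta_{s_j}\in Y$ and $\varepsilon>0$, and choose a small $\eta$.
Take $\eta'$, $\tau$, and $\Psi$ from Lemma~\ref{lem:flow}, and take $\delta$ from Lemma~\ref{lem:pump} for the radius $\eta'$.
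We contract $B(\mu;\delta)\cap Y$ in three stages.
First move $\nu$ along the segment to $\Phi(\nu)$.
Next push forward by $\Psi_t$ for $0\le t\le\tau$; this is continuous since $\Psi$ is Lipschitz on $M\times[0,\tau]$.
Last, move along the segment to $(\Psi_\tau)_*\mu$.

The measures in the last two stages are $\eta$-clustered, so the contraction stays in $B(\mu;\varepsilon)$.
By Lemma~\ref{lem:flow} it stays in $Y$, it preserves the subspace $\vrm{M}{r}$, and it ends in that subspace.
Hence $Y$ is locally contractible, and $\vrm{M}{r}\hookrightarrow Y$ is a local connection.
By Proposition~\ref{prop:connection} and Lemma~\ref{lem:open}, the map $\vr{M}{r}\to Y$ is a weak equivalence.

We finish as in~\cite{AKV}.
The space $Y$ is a countable union of finite-dimensional compacta, namely the sets $\{\sum_it_i\delta_{x_i}\in Y\mid x_i\in B_i,\ t_i\ge1/l\}$, where $l\ge1$ is an integer and the $B_i$ are finitely many disjoint closed balls from a fixed countable family.
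Haver~\cite{Haver} proved that a locally contractible metric space of this kind is an absolute neighborhood retract.
So $Y$ has the homotopy type of a CW complex~\cite[Corollary~6.6.5]{Sakai}, and Whitehead's theorem applies.
\end{proof}

It remains to construct the flow.
The reduction to Sard's theorem in the next proof is of the kind used in~\cite{BDDR} and, for diameters, in~\cite{MW}.

\begin{lemma}
\label{lem:flow}
For almost every $r>0$ the following holds.
Given $s=\{s_1,\ldots,s_h\}\subseteq M$ of diameter at most $r$ and $\eta>0$, there are $\eta'\in(0,\eta]$, $\tau>0$, and a compactly supported smooth vector field whose flow $\Psi$ has these properties, where $W=\bigcup_jB(s_j;\eta')$ and $0\le t\le\tau$.
\begin{enumerate}
\item $\Psi_t(B(s_j;\eta'))\subseteq B(s_j;\eta)$ for all $j$.
\item For $x,y\in W$, the distance $d(\Psi_tx,\Psi_ty)$ is either less than $r$ or at most $d(x,y)$.
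\item $\diam\Psi_\tau(W)<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\diam(s)<r$, the zero field works.
Suppose that $\diam(s)=r$.
To each minimizing geodesic $\gamma\colon[0,1]\to M$ of length $r$ from some $s_i$ to some $s_j$, assign the vector in $T_{s_1}M\oplus\dots\oplus T_{s_h}M$ with components $-\gamma'(0)$ at $s_i$, $\gamma'(1)$ at $s_j$, and $0$ elsewhere.
These vectors form a compact set $\Gamma(s)$.
Call $r$ \emph{stationary} if the convex hull of $\Gamma(s)$ contains $0$ for some finite $s$ of diameter $r$.

In that case, choose finitely many geodesics $\gamma_e$, from $s_{i(e)}$ to $s_{j(e)}$, and positive weights of sum $1$ for which the weighted sum of their vectors is $0$.
Consider
\[
F(x,z,\lambda)=2\sum_e\lambda_e\bigl(d(x_{i(e)},z_e)^2+d(z_e,x_{j(e)})^2\bigr),
\]
where $x_i,z_e\in M$ and $\lambda$ lies in an open simplex.
This function is smooth on the open set where no $z_e$ is in the cut locus of $x_{i(e)}$ or $x_{j(e)}$.
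The point given by $x_i=s_i$, $z_e=\gamma_e(1/2)$, and the chosen weights lies in this set.
There the derivative in $x$ vanishes by the choice of weights, the derivative in $z$ vanishes because each $z_e$ is a midpoint, and the derivative in $\lambda$ vanishes because the $\gamma_e$ have equal lengths.
So $r^2$ is a critical value of $F$.
There are only countably many such functions $F$, and Sard's theorem shows that the stationary scales form a null set.

Now let $r$ be non-stationary.
Separating $0$ from the convex hull of $\Gamma(s)$ gives a vector $v=(v_j)$ with $\langle v,w\rangle<-r$ for all $w\in\Gamma(s)$.
Extend the $v_j$ to a compactly supported smooth field $V$.
Decrease $\eta$ so that $d(s_i,s_j)+2\eta<r$ whenever $d(s_i,s_j)<r$, including when $i=j$.
Limits of minimizing geodesics are minimizing.
So we may also assume that if $d(s_i,s_j)=r$, then every minimizing geodesic from a point of $B(s_i;\eta)$ to a point of $B(s_j;\eta)$ has first variation of length less than $-1$ along $V$.
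While $\Psi_tx$ and $\Psi_ty$ remain in these two balls, the upper right derivative of their distance is then less than $-1$.

Choose $\tau$ and $\eta'<\tau/2$ small enough for (1).
Let $x\in B(s_i;\eta')$ and $y\in B(s_j;\eta')$.
If $d(s_i,s_j)<r$, then $d(\Psi_tx,\Psi_ty)\le d(s_i,s_j)+2\eta<r$.
Otherwise $d(\Psi_tx,\Psi_ty)\le d(x,y)-t\le r+2\eta'-t$.
This gives (2) and (3).
\end{proof}

\section{Two thickenings that mark the limits}
\label{sec:examples}

The first example shows that admissibility cannot be omitted from Theorem~\ref{thm:main}(b), and that a smooth submanifold cannot replace a definable set in Theorem~\ref{thm:definable}(a).

\begin{proposition}
There are a smooth closed surface $X\subseteq\R^3$ with two components, carrying the Euclidean metric, and a scale $r>0$ such that $\pi_1(\vrmleq{X}{r})\cong\Z$ but $\varprojlim_{r'>r}\pi_1(\vr{X}{r'})$ is trivial.
\end{proposition}

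\begin{proof}
Let $A\subseteq\R^2$ be the closed topologist's sine curve, which is compact and connected and has two path components.
Choose a smooth sphere $X_0\subseteq\R^2\times(-\infty,0]$ that contains $A\times\{0\}$.
Using the graph of a smooth nonnegative function with zero set $A$, choose a smooth sphere in $\R^2\times[0,\infty)$ that meets $\R^2\times\{0\}$ exactly in $A\times\{0\}$.
Let $r$ exceed the diameters of both spheres, translate the second one upwards by $r$ to obtain $X_1$, and put $X=X_0\cup X_1$.

Each thickening in question is covered by the two open sets $\{\mu\mid\mu(X_i)>0\}$.
They are contractible, since moving $\mu$ along the segment to its normalized restriction to $X_i$ deforms the $i$-th set onto $\Pfin(X_i)$.
Let $O$ be their intersection.
By the groupoid form of van Kampen's theorem, the fundamental group is free, with one generator for each path component of $O$ other than a chosen one.
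The generator crosses through that component and returns through the chosen one.
For the closed thickening at scale $r$, the only simplices meeting both spheres are the vertical edges over $A$.
So $O\cong A\times(0,1)$, and the group is $\Z$.

For $r'>r$, write $O_{r'}$ for the intersection in $\vrm{X}{r'}$.
Each point of $O_{r'}$ is joined within $O_{r'}$ to the midpoint of an edge in $N_{r'}=\{(x,y)\in X_0\times X_1\mid d(x,y)<r'\}$.
The vertical edges form a connected subset of the manifold $N_{r'}$, so they lie in one path component, which is open.
By compactness this component contains $N_{r''}$ for some $r''\in(r,r')$.
Then $O_{r''}$ lies in one path component of $O_{r'}$, and $\pi_1(\vrm{X}{r''})\to\pi_1(\vrm{X}{r'})$ is trivial.
Hence the inverse limit is trivial, and by Lemma~\ref{lem:open} the same holds for the complexes.
\end{proof}

The second example shows that Theorem~\ref{thm:definable}(a) cannot be made uniform in $k$, and cannot be upgraded to a homotopy equivalence with any complex.
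We detect homology by a maximal simplex in a cross-polytope, a familiar device for Vietoris--Rips complexes; see for example~\cite{AV}.

\begin{proposition}
\label{prop:notCW}
There is a compact semialgebraic set $X$ with a continuous semialgebraic metric such that $\vrmleq{X}{2}\hookrightarrow\vrm{X}{r'}$ is a weak equivalence for no $r'>2$, and such that $\vrmleq{X}{2}$ is not homotopy equivalent to a CW complex.
\end{proposition}

\begin{proof}
Let
\[
Z=\bigl\{(y,\lambda)\in\R^2\mid 0\le\lambda\le\tfrac12,\ y\in\{0,\lambda\}\cup[\lambda^2,\lambda-\lambda^2]\bigr\}
\qquad\text{and}\qquad X=Z\times\{0,1,2\}.
\]
For $i\ne i'$, let $R_{ii'}\subseteq Z\times Z$ be the compact set of pairs $((y,\lambda),(y',\lambda'))$ with $\lambda=\lambda'$ and
\[
\begin{cases}
|y-y'|=\lambda^2\ \text{ or }\ |y-y'|\ge3\lambda^2&\text{if }\{i,i'\}=\{0,1\},\\
|y-y'|\ge\lambda^2&\text{if }2\in\{i,i'\}.
\end{cases}
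\]
Use the Euclidean metric on each copy of $Z$, and for $i\neq i'$ put
\[
d((z,i),(z',i'))=2+\min_{(w,w')\in R_{ii'}}\bigl(|z-w|+|z'-w'|\bigr).
\]
We have $\diam(Z)<1$, and distances between different copies lie in $[2,4)$ and are $1$-Lipschitz in each variable.
So $d$ is a metric, and it is continuous and semialgebraic.
At scale $2$, points of the same copy are always adjacent, and points of different copies are adjacent exactly when they are related by $R_{ii'}$.
Write $Y=\vrmleq{X}{2}$.

Fix $n\ge2$ and $\lambda=1/n$.
For $0\le j\le n$, let $z_j=(j\lambda^2,\lambda)$, $v_j=(z_j,j\bmod2)$, and $w_j=(z_j,2)$.
Among the $v_j$ and $w_j$, the only non-adjacent pairs are the pairs $\{v_j,w_j\}$.
So these points span the boundary of a cross-polytope, which is an $n$-sphere $\Sigma_n\subseteq Y$.
Let $\sigma=\{v_0,\ldots,v_n\}$.

The simplex $\sigma$ is maximal.
Indeed, a point adjacent to all of $\sigma$ has the form $((y,\lambda),i)$ with this same $\lambda$.
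We cannot have $i=2$, since $y$ is within $\lambda^2/2$ of some $j\lambda^2$.
If $i\in\{0,1\}$, then $|y-j\lambda^2|\le\lambda^2$ for some $j\in\{0,\ldots,n\}$ of parity opposite to $i$.
Adjacency forces equality, and so the point is $v_{j-1}$ or $v_{j+1}$.

The simplex $\sigma$ is also isolated.
Suppose that $v_0',\ldots,v_n'$ span a simplex, with each $v_j'$ sufficiently close to $v_j$.
These points have a common second coordinate $\lambda'$ close to $1/n$, and their first coordinates satisfy $y'_{j+1}-y'_j=(\lambda')^2$.
The gaps in $Z$ force $y_0'=0$ and $y_n'=\lambda'$.
Hence $n(\lambda')^2=\lambda'$, which gives $\lambda'=1/n$ and $v_j'=v_j$ for all $j$.

A measure close to an interior point $c$ of $\sigma$ has an atom close to each $v_j$.
By the last two paragraphs, the interior of $\sigma$ is therefore open in $Y$.
By excision, the fundamental class of $\Sigma_n$ maps to a generator of $H_n(Y,Y\setminus\{c\})\cong\Z$.
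So $[\Sigma_n]\ne0$ in $H_n(Y)$ for every $n\ge2$.

As $n\to\infty$, the vertices of $\Sigma_n$ converge uniformly to the three points $((0,0),i)$, which span a triangle $\Delta\subseteq Y$.
For any $r'>2$, the vertex set of $\Sigma_n$ thus has diameter less than $r'$ when $n$ is large, and then $\Sigma_n$ is nullhomotopic in $\vrm{X}{r'}$.
This proves the first claim.
The set $\Delta\cup\bigcup_n\Sigma_n$ is compact, so a homotopy equivalence from $Y$ to a CW complex would carry it into a finite subcomplex.
That would make $[\Sigma_n]=0$ for all large $n$, a contradiction.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The space in Proposition~\ref{prop:notCW} was designed to have isolated maximal simplices of every dimension $n\ge2$ at a single scale.
We do not know whether analytic manifolds can behave as badly.

\begin{question}
Let $M$ be a round sphere, or more generally a closed real analytic Riemannian manifold, and let $r\ge0$.
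Is there one $r'>r$ for which $\vrmleq{M}{r}\hookrightarrow\vrm{M}{r'}$ is a weak equivalence?
\end{question}

By Theorem~\ref{thm:definable}, the answer is yes at every $r$ that is not a limit of a strictly decreasing sequence in $\bigcup_kE_k$.
To pass from a weak equivalence to a homotopy equivalence, as in Theorem~\ref{thm:smooth}, it would suffice to have a positive answer to the next question.

\begin{question}
For $M$ as above, is $\vrmleq{M}{r}$ locally contractible at the stationary scales?
\end{question}

\end{document}
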